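\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\reg}{reg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Homotopy Lie algebras for all symplectic forms]{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of $S^2\times S^2$, for all symplectic forms}
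\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite presentation of the rational homotopy Lie algebra of the symplectomorphism group of $S^2\times S^2\#3\overline{\CP}{}^2$, for every symplectic form. This extends, and in three chambers corrects, a theorem of Anjos and Eden. The proof rests on an integral result. For every symplectic form on $\CP^2\#n\overline{\CP}{}^2$ with $2\le n\le7$, except the monotone one when $n=7$, the classifying space of the homologically trivial symplectomorphism group has the homotopy type of a moduli stack of complex surfaces. As an application we determine the weak homotopy type of this group for the monotone cubic surface.
\end{abstract}

\maketitle

\section{Introduction}

Write $X_n=\CP^2\#n\overline{\CP}{}^2$, and let $\Symp_h$ denote the group of symplectomorphisms acting trivially on homology. Since Gromov \cite{Gr}, these groups have been studied one blow-up at a time, through their action on almost complex structures. Their rational homotopy was computed for rational ruled surfaces by Abreu and McDuff \cite{AM}, for $X_2$ by Pinsonnault \cite{Pi}, and for $X_3$ by Anjos and Pinsonnault \cite{AP}.

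For $X_4=S^2\times S^2\#3\overline{\CP}{}^2$ the picture is partial. The group is contractible in the monotone case \cite{Ev}. It is always connected \cite{LLW1}, its fundamental group is known \cite{LL}, and its homotopy type is constant on the chambers of \cite{ALLP}. The related stabilizers of four balls in $\CP^2$ are studied in \cite{AKP1}. Anjos and Eden \cite{AE} presented the homotopy Lie algebra when the two spheres have equal area and the capacities are generic. Our goal is to treat all symplectic forms.

Let $B,F,E_1,E_2,E_3$ be the usual basis of $H_2(X_4)$. Up to scaling and diffeomorphism, a symplectic form is determined by its class $u$, and the areas $u(B)=\mu$, $u(F)=1$, $u(E_i)=c_i$ may be taken to satisfy
\begin{equation}\label{red}
\mu\ge1\ge c_1+c_2,\qquad c_1\ge c_2\ge c_3>0
\end{equation}
(see \cite[Section 2]{ALLP}). Let $G_u=\Symp_h(X_4,\omega)$. The Samelson product makes $\pi_*(G_u)\otimes\Q$ a graded Lie algebra.

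Let $R$ be the set of ten \emph{roots}: the \emph{horizontal} roots $B-F$, $B-E_i-E_j$ and the \emph{vertical} roots $E_i-E_j$, $F-E_i-E_j$, where $i<j$. A \emph{section class} is a class $S=B-kF-\sum_{i\in I}E_i$, with $k\in\mathbb Z$ and $I\subset\{1,2,3\}$. Exactly three of the classes $E_i$, $F-E_i$ have product $1$ with $S$. Adding them to $S$ gives three section classes, the \emph{successors} of $S$. We call $S$ \emph{critical} if $u(S)\le0$ and its successors have positive area. There are at most four critical classes.

\begin{theorem}\label{main}
For every $u$ satisfying \eqref{red}, the graded Lie algebra $\pi_*(G_u)\otimes\Q$ has a presentation with
\begin{itemize}
\item a generator $r_\alpha$ of degree $1$ for each $\alpha\in R$ with $u(\alpha)>0$;
\item a generator $w_S$ of degree $-2S^2-4$ for each critical class $S$ with $S^2\le-4$;
\end{itemize}
and the explicit relations \textup{(R1)--(R6)} of Section \ref{proofmain}.
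\end{theorem}

The $r_\alpha$ are represented by circle actions. For generic $u$ near the monotone class there are no $w_S$, and the relations are the classical Yang--Baxter relations of type $A_4$, as in \cite{BEER} but with odd generators.

In the range considered in \cite{AE} we find that $\dim\pi_2(G_u)\otimes\Q$ is $14$, $15$, $16$ or $17$, depending on the chamber. The presentation in \cite{AE} always gives $14$. That theorem therefore needs the additional hypotheses $c_1>c_2+c_3$ and $c_1+c_2+c_3<1$; see Corollary \ref{pi2}.

We deduce Theorem \ref{main} from a description of the full homotopy type, which holds for more blow-ups. For a symplectic form on $X_n$ with class $u$ and canonical class $K$, let $\cM_u$ be the moduli stack of \emph{marked} complex surfaces on which $u$ is K\"ahler. A marking is an identification of $H^2$ with $H^2(X_n)$ that is induced by a diffeomorphism and takes the canonical class to $K$. We identify a stack with its homotopy type.

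\begin{theorem}\label{moduli}
Let $2\le n\le7$ and let $\omega$ be a symplectic form on $X_n$, not monotone if $n=7$. Then $B\Symp_h(X_n,\omega)$ is weakly homotopy equivalent to $\cM_{[\omega]}$.
\end{theorem}

For ruled surfaces this is due to Abreu, Granja and Kitchloo \cite{AGK}, and we follow their strategy of comparing strata. The monotone cases $n=3,4,5$ are due to Evans \cite{Ev}; for equal small capacities see \cite{AKP1,AKP2}. The group $\pi_0\Symp_h$ is computed in \cite{LLW2} for forms of types $\mathbb A$ and $\mathbb D$. These do not include the monotone cubic surface, which is treated in Corollary \ref{cubic}. We do not settle the monotone form on $X_7$, or the case $n\ge8$.

\subsubsection*{Organization of the paper}
Section \ref{curves} describes the negative curves and the stratification they define. Section \ref{type} proves Theorem \ref{moduli}. Section \ref{lie} studies $\cM_u$ for $X_4$ using weights and circle actions, and ends with the full statement and proof of Theorem \ref{main}. Section \ref{apps} contains the applications.

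\section{The structure of $J$-holomorphic curves}\label{curves}

\subsection{Negative curves and tame cones}

In Sections \ref{curves} and \ref{type}, $X$ is $S^2\times S^2$ or $X_n$ with $1\le n\le7$, and $K$ is its standard canonical class, so $K^2\ge2$. Let $\cA$ be the space of almost complex structures tamed by some symplectic form with canonical class $K$, and let $\cI\subset\cA$ consist of the integrable ones. Let $\cT_J$ be the open convex cone of classes of forms taming $J$, and put $\cA_u=\{J:u\in\cT_J\}$.

A \emph{curve} is an irreducible $J$-holomorphic curve. A class is \emph{effective} if it is a sum, possibly empty, of curves, and \emph{exceptional} if $E^2=K\cdot E=-1$. Let $\cQ$ be the forward component of $\{v^2>0\}$. We use the following results.

\begin{itemize}
\item[(F1)] If $e^2-K\cdot e=2k\ge0$ and $K-e$ has negative area, then $e$ is represented by a sum of curves through any $k$ points \cite{Ta,LiLiu}. So exceptional classes are effective, and there is an anticanonical divisor through any $K^2$ points.
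\item[(F2)] If $b_2\ge3$, the symplectic classes with canonical class $K$ form the cone $\cP$ of classes positive on the finitely many exceptional classes, and $-K\in\cP\subset\cQ$ \cite{LiLiu}.
\item[(F3)] If $v\in\cT_J$ and $C$ is an embedded curve with $C^2<0$, then $v+tC\in\cT_J$ for $0\le t<v(C)/|C^2|$ \cite{CPP}.
\item[(F4)] Gromov compactness holds for $C^0$-convergent almost complex structures \cite{IS}.
\item[(F5)] If $b_2=2$, every $J\in\cA$ has a ruling by $J$-spheres. It has either a single negative curve, which is a section, or a second ruling. The cone $\cT_J$ consists of the symplectic classes positive on the negative curve, if there is one \cite{AM,McD}.
\end{itemize}

\begin{lemma}\label{neg}
Let $J\in\cA_u$.
\begin{enumerate}
\item Every negative curve is an embedded sphere. Its class lies in a finite set depending only on $u$.
\item Two negative curves have intersection number at most $1$, unless $n=7$ and both are exceptional.
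\item If $K^2\ge3$ and three negative curves meet pairwise, then $n=6$, the three are exceptional, and their sum is $-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $D\neq0$ and $-K-D$ are effective and that $D^2+K\cdot D\ge0$. By (F1), $K+D$ is effective too, so $D=-K$. We use this three times.

(1) If a negative curve $C$ is not an embedded sphere, adjunction gives $C^2+K\cdot C\ge0$. Then $-K\cdot C<0$, so $-K-C$ is effective and $C=-K$, which is absurd. Hence $-K\cdot C=C^2+2\le1$. There are finitely many such classes with $K\cdot C\le0$. If $K\cdot C>0$, then $C$ is a component of an anticanonical divisor, so $0<u(C)\le-u(K)$. As $u^\perp$ is negative definite, this leaves finitely many classes.

(2) Let $C_1\cdot C_2\ge2$. An anticanonical divisor through two points of $C_1$ contains $C_1$. It also contains $C_2$, since $(-K-C_1)\cdot C_2<0$. So $C_1+C_2=-K$. Adjunction gives $C_1\cdot C_2=2$, and $K^2=C_1^2+C_2^2+4\le2$.

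(3) An anticanonical divisor through two points of $C_1$ and a point of $C_2\setminus C_1$ contains $C_1$, then $C_2$, then $C_3$. So $\sum C_i=-K$ and $K^2=\sum C_i^2+6\le3$.
\end{proof}

The \emph{type} $\tau(J)$ is the set of classes of curves of square at most $-2$. It determines all the negative curves. Indeed, an exceptional class $E$ is a curve if and only if $E\cdot C\ge0$ for all $C\in\tau(J)$, because $E$ is effective and distinct exceptional classes have nonnegative product. Let $\cA_\tau$ be the set of structures of type $\tau$.

The next lemma is essentially Zhang's Nakai--Moishezon theorem \cite{Zh}. We include a proof of the tamed version.

\begin{lemma}\label{cone}
Let $b_2\ge3$ and $J\in\cA$. Then $\cT_J=\{v\in\cP: v(C)>0\text{ for all }C\in\tau(J)\}$, this cone determines $\tau(J)$, and $J$ has an exceptional curve.

If $u\in\cT_J$ and $\delta$ is the least area of an exceptional class, then curves of nonnegative square have area at least $2\delta$, and every exceptional class of area $\delta$ is a curve.
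\end{lemma}

\begin{proof}
Let $\mathcal K\supset\cT_J$ be the open polyhedral cone of classes positive on all negative curves. A class in $\mathcal K\cap\overline\cQ$ is nonnegative on every curve by the light cone lemma, so it lies in $\overline\cP$. The polyhedral cone $\overline\cP\subset\overline\cQ$ contains no open piece of the round cone $\partial\cQ$. Hence $\mathcal K$ misses $\partial\cQ$, and $\mathcal K\subset\cP$. By duality, every class in $\cQ$ is a nonnegative combination of negative curves. Applied to $-K$, this gives an exceptional curve.

Let $v=\sum a_iC_i\in\mathcal K$ be such a combination, and let $v_0\in\cT_J$. The areas of the $C_i$ increase along the ray $v_0+tv$. By (F3) and convexity there is $\epsilon>0$, independent of $t\ge 0$, such that $v_0+tv\in\cT_J$ implies $v_0+(t+\epsilon)v\in\cT_J$. So $v\in\overline{\cT_J}$, and therefore $\mathcal K=\cT_J$. The negative curves span the extremal rays of the dual cone, and adjunction determines each one from its ray.

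Finally, $u+\delta K\in\overline\cP$. So a curve with $C^2\ge0$ has $u(C)\ge-\delta K\cdot C$, and $-K\cdot C\ge2$ by parity and the Hodge index theorem. Any effective decomposition of an exceptional class contains a curve with $K\cdot C<0$, whose area is at least $\delta$. The last claim follows.
\end{proof}

For integrable $J$, Nakai's criterion now shows that $\cT_J$ is the K\"ahler cone.

\subsection{Blow-downs and strata}

\begin{lemma}\label{down}
Let $b_2\ge3$, let $J$ be integrable near an exceptional curve $E$, and let $(\bar X,\bar J,p)$ be the blow-down. Then $J$ is tamed if and only if $\bar J$ is. In that case $\tau(J)$ consists of the proper transforms of the curves in $\tau(\bar J)$ and of the exceptional curves through $p$. Thus $\tau(J)$ is equivalent to the data of $\tau(\bar J)$ and the set of negative curves through $p$.
\end{lemma}

\begin{proof}
That blowing up preserves tameness is standard. If $\bar J$ is not tamed, it carries a nonzero null-homologous positive $(1,1)$-current \cite{Su}. This current pulls back to $X$ by means of a local potential at $p$, so $J$ is not tamed. For the rest, a curve in $\tau(J)$ meets $E$ at most once by Lemma \ref{neg}, so its image is negative. Conversely, negative curves in $\bar X$ are smooth.
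\end{proof}

\begin{lemma}\label{strata}
The set $\cA_u$ is a finite union of sets $\cA_\tau$. If $J'$ is sufficiently $C^0$-close to $J$, then $\cT_{J'}\supset\cT_J$; if in addition $\tau(J)\subset\tau(J')$, the two types are equal. Each $\cA_\tau$ is a submanifold of real codimension $2\sum_{C\in\tau}(-C^2-1)$. If $K^2\ge3$, it is transverse to the submanifold $\cI$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas \ref{neg} and \ref{cone}. By finiteness and (F4), every class in $\tau(J')$ is effective for $J$. The second claim then follows from Lemma \ref{cone}, or from (F5) if $b_2=2$.

So $\cA_\tau$ is open in the set of structures for which the classes in $\tau$ are embedded spheres. This set is a submanifold of the stated codimension. Since $H^2(T_X)=0$, the set $\cI$ is a submanifold, and transversality at $J\in\cI$ amounts to the surjectivity of $H^1(T_X)\to\bigoplus_{C\in\tau}H^1(N_C)$. See \cite[Section 2 and the appendices]{AGK} for these facts.

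The union $D$ of the curves in $\tau$ has normal crossings, so the cokernel of this map is dual to $H^0(\Omega^1(\log D)\otimes K)$. Exceptional curves have $H^1(N_C)=0$, so we may add them to $D$ whenever the crossings remain normal. If $b_2=2$, a section of $\Omega^1(\log D)\otimes K$ vanishes on the general fibre. Otherwise blow down an exceptional curve, and let $\bar D$ be the union of all negative curves of $\bar X$. It has normal crossings by Lemma \ref{neg}. By Lemma \ref{down} and Hartogs' theorem, a section on $X$ gives a section of $\Omega^1(\log\bar D)\otimes K$ on $\bar X$, and this vanishes by induction.
\end{proof}

\section{Homotopy type of symplectomorphism groups}\label{type}

\subsection{Deformation to integrable structures}

Call a subset $\cB$ of $\cA$, or of $\cA\times X$, \emph{good} if the inclusion of its integrable elements is a weak equivalence. Equivalently, every smooth family in $\cB$ over a disc, integrable near the boundary, can be deformed to an integrable family relative to the boundary.

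Suppose that $\cB$ is open and that $Z\subset\cB$ is a closed submanifold of finite codimension, transverse to the integrable locus. If $Z$ and $\cB\setminus Z$ are good, so is $\cB$. Indeed, $\cB$ is the homotopy pushout of $Z$ and $\cB\setminus Z$ along the normal sphere bundle, and the same holds for its integrable part. We call this \emph{gluing}.

The next lemma is a parametrized form of a familiar construction; compare \cite{Si}.

\begin{lemma}\label{straight}
Let $J_t$ be a compact smooth family. Let $Y_t$ be a family of points or of exceptional curves, and $D_t$ a family of unions of embedded curves, such that $Y_t\cup D_t$ has normal crossings of constant combinatorial type near $Y_t$. Suppose that $J_t$ is integrable near $Y_t$ for $t$ near a closed set $Q$.

Then there is an arbitrarily $C^0$-small homotopy, relative to $Q$, to a family integrable near $Y_t$. It is supported near $Y_t$ and keeps $Y_t$ and $D_t$ holomorphic.
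\end{lemma}

\begin{proof}
Give the normal bundle $N_t$ of $Y_t$ a holomorphic structure, the induced one for $t$ near $Q$. Consider germs of tubular neighbourhoods $\phi_t:N_t\to X$ that are complex linear along $Y_t$ and take lines, or fibres, to the branches of $D_t$. They form a contractible space. For $t$ near $Q$ there are holomorphic ones: blow down $Y_t$ if it is a curve, and take a chart that straightens the branches. Such charts with a fixed derivative form a convex set. So we can choose $\phi_t$ smoothly in $t$, and holomorphic near $Q$.

The integrable structure transported by $\phi_t$ agrees with $J_t$ along $Y_t$ and preserves $D_t$. Interpolate between the two with a cut-off function of small support, using the Cayley coordinate $J\mapsto(J+J_t)^{-1}(J-J_t)$. This preserves common invariant subspaces.
\end{proof}

Let $E$ be an exceptional class. We consider two kinds of pairs $\cB\subset\cA(X)$ and $\bar\cB\subset\cA(\bar X)\times\bar X$.
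\begin{itemize}
\item[(A)] Here $2\le n\le6$, $\cB=\cA_\tau$, and $E$ is a curve for this type. The set $\bar\cB$ consists of the pairs $(\bar J,p)$ with the type and incidences prescribed by Lemma \ref{down}.
\item[(B)] Here $n=7$, $\cB=\cA_u$, and $E$ has the least area $\delta$. Let $\bar u$ be the restriction of $u$ to $E^\perp$. The set $\bar\cB$ consists of the pairs with $\bar J\in\cA_{\bar u}$ and $p$ on no curve of area at most $\delta$.
\end{itemize}

\begin{lemma}\label{transfer}
In both cases, if $\bar\cB$ is good then so is $\cB$.
\end{lemma}

\begin{proof}
By Lemmas \ref{cone} and \ref{down}, a structure integrable near $E$ lies in $\cB$ exactly when its blow-down lies in $\bar\cB$. We can apply Lemma \ref{straight} without leaving these sets. In case (A) we keep the curves of $\tau$ holomorphic upstairs, and all negative curves downstairs, and use Lemmas \ref{neg} and \ref{strata}. In case (B) both sets are $C^0$-open, by (F4).

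Take a family in $\cB$ over a disc $\Delta$, integrable near $\partial\Delta$. Make it integrable near $E$, blow down, and trivialize the resulting family of manifolds. Since $\bar\cB$ is good, there is a homotopy $(\bar J_{t,s},p_{t,s})$ to an integrable family. We take $\bar J_{t,s}$ independent of $s$ near $s=0$ and $s=1$. Make $\bar J_{t,s}$ integrable near $p_{t,s}$, relative to $\partial(\Delta\times[0,1])$, and blow up. Finally, trivialize the new family of manifolds, extending the given trivialization over $\Delta\times0\cup\partial\Delta\times[0,1]$. This is the required deformation.
\end{proof}

\begin{proposition}\label{goodstrata}
If $K^2\ge3$, every $\cA_\tau$ is good.
\end{proposition}

\begin{proof}
Let $b_2=2$ and take a family over a disc. By (F5) it has a family of rulings with sections: use the negative section or, if there is none, the sphere of the other ruling through a fixed point. After a family of diffeomorphisms, the ruling and the section are constant.

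Consider all structures for which these fibres and this section are holomorphic, with the given orientations. They form a contractible space. They are tamed, by Thurston's construction, and have type $\tau$. An integrable one is given by a fibrewise complex structure, a complex structure on the base, and a $\bar\partial$-operator on the resulting $\CP^1$-bundle that preserves the section. The first two choices are contractible and the last is affine. So the integrable ones also form a contractible space, and the family can be deformed as required.

If $b_2\ge3$, use (A) and induction. By Lemma \ref{neg}, the negative curves of $\bar X$ form a smoothly varying normal crossing configuration. So $\bar\cB$ is a fibre bundle over a stratum of $\cA(\bar X)$, and is therefore good.
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}

Let $n\le6$. By Lemma \ref{strata}, a stratum of $\cA_u$ whose tame cone is minimal is closed. Removing such strata one at a time and gluing, we see that $\cA_u$ is good.

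Let $n=7$ and use (B). The curves of area at most $\delta$ in $\bar X$ are negative, by Lemma \ref{cone}. Suppose that three of them meet pairwise. They are then exceptional, of area exactly $\delta$, with sum $-\bar K$. So the class $\bar u+\delta\bar K$, which lies in the closed forward cone, is orthogonal to $\bar K$ and hence zero. This makes $u$ monotone, which is excluded. Thus these curves have normal crossings, and $\bar\cB$ is a fibre bundle over each stratum of $\cA_{\bar u}$. By gluing, $\bar\cB$ is good, and hence so is $\cA_u$.

Let $\mathcal D=\Diff_h(X)$. It acts transitively on the symplectic forms in class $u$ \cite[Section 2]{ALLP}. As in \cite{McD}, the space of tame pairs projects by equivalences both to this space of forms and to $\cA_u$. In terms of homotopy quotients,
\[
B\Symp_h(X,\omega)\simeq(\cA_u)_{h\mathcal D}\simeq(\cI\cap\cA_u)_{h\mathcal D}.
\]

The walls $C^\perp$ of Lemma \ref{cone} are rational and locally finite, so we may assume that $u$ is integral. Then $\cM_u=[H/PGL_N]$, where $H$ is the smooth variety of marked surfaces embedded by a large multiple of $u$. Consider pairs consisting of a point of $H$ and a diffeomorphism from $X$ to the corresponding surface that respects the markings. They form a principal $\mathcal D$-bundle over $H$ and, by Kuranishi's theorem, a principal $PGL_N$-bundle over $\cI\cap\cA_u$. The two homotopy quotients therefore agree. \qed

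\section{The homotopy Lie algebra}\label{lie}

From now on $X=X_4$, the class $u$ satisfies \eqref{red}, cohomology is rational, and codimensions are complex. We put $L(Y)=\pi_*(\Omega Y)\otimes\Q$, so that $\pi_*(G_u)\otimes\Q=L(\cM_u)$.

The stratum of type $\emptyset$ is a point, since it corresponds to four general points in the plane. If $u$ is monotone, this is all of $\cM_u$ and Theorem \ref{main} has no generators. We exclude this case, so $\mu>c_2+c_3$.

\subsection{The moduli stack as part of a tower}\label{towersec}

Let $\cN_1$ be the stack of marked surfaces $\Sigma_2$ ruled in class $F$, with a single singular fibre $E_1+(F-E_1)$. Put $S_{2j}=B-jF$ and $S_{2j+1}=B-jF-E_1$, so that $S_m^2=-m$. Each $\Sigma_2$ has a unique negative section, of class $S_m$ for some $m\ge1$. The corresponding stratum $Z_m$ consists of one toric surface. It has codimension $m-1$, and $Z_m\simeq BT^2$.

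Let $\cN_2$ parametrize a surface $\Sigma_2$ with a point $p_2$, and let $\Sigma_3$ be the blow-up at $p_2$. Let $\cN=\cN_3$ parametrize in addition a point $p_3\in\Sigma_3$. By Lemma \ref{cone}, on a surface in $\cM_u$ we can contract $E_3$, then $E_2$, then $E_1$ or $F-E_1$. Since $\mu\ge1$, the result is ruled by $F$. So $\cM_u$ is open in $\cN$.

By Lemma \ref{down}, the types in $\cN$ consist of vertical roots, the classes $E_1-E_2-E_3$ and $F-E_1-E_2-E_3$, and section classes. They contain at most one section class, because two section classes of square at most $-2$ have negative product.

Define $d\ge1$ by $u(S_d)>0\ge u(S_{d+1})$. Put $E'=S_d-S_{d+1}$ and $E''=S_{d-1}-S_d$. These are $E_1$ and $F-E_1$ in some order, so both have area at least $c_2$. The section $S_d$ meets $E''$ and misses $E'$.

We first remove the vertical curves of nonpositive area. Let $\cN^\circ\subset\cN$ be defined by requiring, for $i=2,3$, that $p_i$ lie on no vertical exceptional curve of area $c_i$. Let $Z'$ and $Z''$ be the disjoint closed loci, of codimension $2$, where $E'-E_2-E_3$ and $E''-E_2-E_3$ are curves. Remove from $\cN^\circ$ each of these loci whose class has nonpositive area. The result $\cV$ is the locus with no vertical curve of nonpositive area. Let $\cV_d\subset\cV$ be the part over $Z_1\cup\dots\cup Z_d$.

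To remove the remaining sections of nonpositive area, put $\lambda=u(S_d)$ and consider the following loci. Here $p_3\in S_m$ refers to the proper transform.
\[
\begin{array}{l|l|l|l|l}
 &\text{definition}&\text{critical class}&\text{codim.}&\text{removed if}\\ \hline
P_{23}&\text{over }Z_d;\ p_2,p_3\in S_d&S_d-E_2-E_3&d+1&c_2<\lambda\le c_2+c_3\\
P_2&\text{over }Z_d;\ p_2\in S_d&S_d-E_2&d&\lambda\le c_2\\
P_3&\text{over }Z_d;\ p_2\notin S_d,\ p_3\in S_d&S_d-E_3&d&\lambda\le c_3\\
P'_{23}&\text{over }Z_{d-1};\ p_2,p_3\in S_{d-1}&S_{d-1}-E_2-E_3&d&\lambda+u(E'')\le c_2+c_3
\end{array}
\]
The last row can occur only when $d\ge2$. The classes $S_{d-1}-E_j$ and $S_{d-2}-E_2-E_3$ have positive area. Hence $\cM_u$ is obtained from $\cV_d$ by removing the indicated loci in this order, and each is closed when it is removed. The critical classes are $S_{d+1}$ and those of the removed rows.

A \emph{tower} is a substack of $\cN$ obtained from $\cN_1$ or some $Z_m$ in two steps. At each step the new point is required to lie on some, and off some others, of a list of negative curves present on all surfaces of the previous stage. The loci $\cN^\circ$, $Z'$, $Z''$ and the four loci in the table are towers. So are their nonempty intersections with $\cN^\circ$. By Lemma \ref{neg}, each step of a tower is a fibre bundle with connected fibre.

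\subsection{Weights and homotopy groups}

A smooth complex variety $Y$ has a commutative cochain algebra $\cC(Y)$ with an additional grading by weight. It models the rational homotopy type of $Y$, splits the weight filtration on cohomology, and is functorial up to coherent homotopy \cite{Mo,CH}. This extends to our stacks by simplicial presentations. The stack $\cN$ is exhausted by open substacks of finite type whose complements have growing codimension, which is enough.

We halve the Hodge weights, so that Chern classes $c_k$ have weight $k$, and give homology the same degrees and weights as cohomology. The \emph{level} of a homogeneous element is its degree minus its weight. The cohomology of a smooth stack has nonnegative level.

For a map $P\to Y$ of connected stacks, let $\reg_YP$ be the supremum of the levels occurring in the cohomology of $\cC(P)\otimes^{\mathbf L}_{\cC(Y)}\Q$. When $Y$ is simply connected, this is the cohomology of the homotopy fibre. Call a simply connected $Y$ \emph{linear} if $L(Y)$ lies in level $0$. In that case $\widetilde H^*(Y)$ has level at least $1$, and the bar construction shows that the cohomology of every such fibre has nonnegative level. We need four formal facts.

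\smallskip
(W1) \emph{If $Z\subset P$ is smooth and closed of codimension $e$, then}
\[
\reg_Y(P\setminus Z)\le\max(\reg_YP,\ \reg_YZ+e-1).
\]
Indeed, by the Thom isomorphism, the module $\cC(P,P\setminus Z)$ is $\cC(Z)$ shifted by $2e$ in degree and $e$ in weight. This holds compatibly with weights by deformation to the normal cone.

\smallskip
(W2) \emph{If $P\to Y'\to Y$ and $\reg_YY'\le1$, then $\reg_{Y'}P\le\reg_YP$.} This is the change of rings argument of \cite{AvE}. Put $D=\cC(Y')\otimes^{\mathbf L}_{\cC(Y)}\Q$. Then
\[
\cC(P)\otimes^{\mathbf L}_{\cC(Y')}\Q\simeq\bigl(\cC(P)\otimes^{\mathbf L}_{\cC(Y)}\Q\bigr)\otimes^{\mathbf L}_D\Q .
\]
In the bar construction on the right, each factor from $D$ changes the level by at most $1-1=0$. The construction is finite in each weight.

\smallskip
(W3) \emph{If $Y$ is linear, $P$ is simply connected and $L(P)\to L(Y)$ is injective, then $\reg_YP=0$.} The homology of the fibre is $UL(Y)\otimes_{UL(P)}\Q$.

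\smallskip
(W4) \emph{Let $Y'\subset Y\subset\cN$ be nonempty open unions of strata. If $Y$ is linear and $\reg_YY'\le1$, then $Y'$ is linear.} The stack $Y'$ contains the open stratum, which is a point. So it is simply connected and, by the Gysin sequences, $\widetilde H^*(Y')$ has level at least $1$. Hence $H^*(\Omega Y')$ has level at least $0$. It has level at most $0$ by (W2), applied to a point.

\smallskip
The following is a topological version of Golod's construction. We write $\LL$ for the free graded Lie algebra.

\begin{lemma}\label{free}
Let $Y$ be linear and let $Z\subset Y$ be closed of codimension at least $2$. Let $\Phi$ be the homotopy fibre of $Y\setminus Z\to Y$, and put $M=\widetilde H_{*+1}(\Phi)$. Suppose that $M$ lies in level $0$, or in levels $k$ and $k+1$ for some $k\ge1$. Then there is an exact sequence
\[
0\to\LL(M)\to L(Y\setminus Z)\to L(Y)\to0 .
\]
\end{lemma}

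\begin{proof}
The space $\Phi$ is simply connected, and its minimal Quillen model is $\LL(M)$ with a decomposable differential that lowers the level by $1$. Under either hypothesis this differential must vanish. The connecting map $L(Y)\to L(\Phi)$ would land in level $-1$, so it vanishes too.
\end{proof}

If $Z$ is smooth of codimension $e$ and $\reg_YZ=0$, then $M$ is a shift of the homology of the fibre of $Z\to Y$, and lies in level $e-2$.

\begin{lemma}\label{towers}
The stack $\cN$ is linear, and $\reg_\cN P=0$ for every tower $P$.
\end{lemma}

\begin{proof}
Regard $\Sigma_2$ as a topologically trivial $\CP^1$-bundle over a rational curve, together with a point. The two tangent lines at this point give a map $\cN_1\to BT^2$. Its fibre is the stack of framed bundles, which has the homotopy type $\Omega^2_0BSO(3)\simeq\Omega S^3$ \cite{AB}. So $\cN_1$ is rationally $K(\Q^3,2)$, and $H^2(\cN_1)$ has weight $1$ by the stratification. The composite $Z_m\to BT^2$ is a rational equivalence, so $L(Z_m)\to L(\cN_1)$ is injective.

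For $\Sigma=\Sigma_2$ or $\Sigma_3$ we have $L(\Sigma)=\LL(H_2\Sigma)/(q)$, where $q\in\operatorname{Sym}^2H_2\Sigma$ is the inverse of the intersection form \cite{FHT}. So $\Sigma$ is linear. In a fibration with linear base and fibre, the connecting maps vanish by weight. Hence $\cN$ is linear.

For towers we use induction on the number of steps. By (W1) with $e=1$, we may assume that the last step has no ``off'' conditions. Its fibre $W\subset\Sigma$ is then $\Sigma$, a sphere or a point. In each case $L(W)\to L(\Sigma)$ is injective, since $q$ has rank at least $3$. The two fibrations have trivial monodromy. Their relative Sullivan models give a spectral sequence converging to the cohomology of the fibre of $P\to\cN$. It starts from the tensor product of the corresponding groups for the previous stage and for $W\to\Sigma$, and both lie in level $0$.
\end{proof}

\begin{proposition}\label{regP}
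The stack $\cV$ is linear, and $\reg_\cV(P\cap\cV)=0$ for each of the four loci $P$.
\end{proposition}

\begin{proof}
Lemma \ref{towers} and (W1) give $\reg_\cN\cV\le1$, so $\cV$ is linear by (W4). If $P\cap\cV$ is a tower, the claim follows from (W2). None of the four loci meets $Z'$, and only $P_2$ and $P_3$ meet $Z''$. So we may assume that $P$ is $P_2$ or $P_3$, that $Z''$ is removed, and that $u(E'')>c_2$. The conditions defining $\cN^\circ$ then involve at most $E'$ and $E_2$.

Put $\cN'=\cN\setminus Z''$. This is linear, and $\reg_{\cN'}\cV\le1$ by (W2). So it is enough to bound regularity over $\cN'$. By (W1) it is enough to treat $Q\setminus Z''$ for the five towers $Q$ over $Z_d$ whose two successive fibres are
\[
(S_d,\Sigma_3),\quad(S_d,E_2),\quad(S_d,E'),\quad(\Sigma_2\setminus S_d,S_d),\quad(E',S_d).
\]
By (W3) it suffices to show that $L(Q\setminus Z'')\to L(\cN')$ is injective.

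We have $\Sigma_2\setminus S_d\simeq S^2\vee S^2$. Its Lie algebra $\LL(S_d^\perp)$ injects into $L(\Sigma_2)$, because $q$ contains $S_d^2$ with nonzero coefficient in the splitting $S_d^\perp\oplus\Q S_d$. So $Q$, $Z''$ and $Q\cap Z''$ are linear, and their Lie algebras inject into $L(\cN)$ stage by stage. We claim that
\begin{equation}\label{cap}
L(Q)\cap L(Z'')=L(Q\cap Z'').
\end{equation}

It suffices to check this at each stage, and it is clear over $\cN_1$. The fibres of $Z''$ are the spheres $C=E''$ and $C=E''-E_2$. The corresponding fibre $W$ of $Q$ either contains $C$, or meets it transversally in a contractible set. In the second case $C\notin H_2(W)$, and we can choose $v\in H_2(W)^\perp$, not proportional to $C$, with $v\cdot C\ne0$. Now $L(C)$ is spanned by $C$ and $[C,C]$. If $[C,C]$ lay in $L(W)$, we would have $C^2\in\operatorname{Sym}^2H_2(W)+\Q q$. Contracting with $v$ would make $C$ proportional to $v$. So $L(C)\cap L(W)=0$, which proves \eqref{cap}.

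By \eqref{cap} and the Poincar\'e--Birkhoff--Witt theorem, the map
\[
UL(Q)\otimes_{UL(Q\cap Z'')}\Q\longrightarrow UL(\cN)\otimes_{UL(Z'')}\Q
\]
is injective. As $Q$ is transverse to $Z''$, this is the map between the spaces $M$ of Lemma \ref{free} for the pairs $(Q,Q\cap Z'')$ and $(\cN,Z'')$. The map between the two exact sequences is therefore injective on kernels and on quotients, and hence injective.
\end{proof}

\begin{lemma}\label{principal}
The $\cC(\cV)$-module $\cC(\cV,\cV_d)$ is free of rank one, on a class of degree $2d$ and weight $d$.
\end{lemma}

\begin{proof}
The strata of $\cN_1$ have even cohomology. So the cohomology of $\cN_1$ with supports in $\bigcup_{m>d}Z_m$ is an ideal of $H^*(\cN_1)$, with Poincar\'e series $t^{2d}/(1-t^2)^3$. As $H^*(\cN_1)$ is a polynomial ring on three generators of degree $2$, this ideal is principal. Multiplication by its generator gives the analogous isomorphism for any fibre bundle over $\cN_1$, by the Leray spectral sequence. This applies to $\cN^\circ$, $Z'\cap\cN^\circ$ and $Z''\cap\cN^\circ$. The five lemma then gives it for $\cV$.
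\end{proof}

Define an open substack $Y\supset\cM_u$ as follows:
\begin{itemize}
\item $Y=\cV$ if $d\ge3$;
\item $Y=\cV_2$ if $d=2$ and $P_{23}$ is removed;
\item $Y=\cM_u$ otherwise.
\end{itemize}
By Proposition \ref{regP}, Lemma \ref{principal} and (W1), we have $\reg_\cV Y\le1$. So $Y$ is linear.

The complement $Y\setminus\cM_u$ has codimension at least $3$. Let $W_{d+1}=P_{23}\cap Y$ if $P_{23}$ is removed, and $W_{d+1}=\emptyset$ otherwise. Let $W_d$ be the rest of the complement. Define the $\cC(Y)$-modules
\[
\cC_d=\cC(Y,Y\setminus W_d),\qquad \cC_{d+1}=\cC(Y\setminus W_d,\cM_u).
\]
By Proposition \ref{regP}, Lemma \ref{principal} and (W2), the cohomology of $\cC_e\otimes^{\mathbf L}_{\cC(Y)}\Q$ lies in level $e$. The connecting map between the two vanishes, for reasons of level. So Lemma \ref{free} gives an exact sequence
\begin{equation}\label{ext}
0\to\LL(M_d\oplus M_{d+1})\to L(\cM_u)\to L(Y)\to0 .
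\end{equation}
Here $M_e$ is an $L(Y)$-module of level $e-2$, and it is zero unless $e\ge3$.

Since $Y$ is linear, its minimal Sullivan model has all generators in level $1$. Its differential is therefore quadratic, and it is the Chevalley--Eilenberg algebra of $L(Y)$. Likewise the minimal semifree model of $\cC_e$ has a linear differential. This differential is dual to the holonomy action on $M_e$, which is the action induced by \eqref{ext}. The Lie algebra homology is thus given by
\begin{equation}\label{CE}
H_j(L(Y))^\vee=H^*(Y)_{\text{level }j},\qquad H_j(L(Y);M_e)^\vee=H^*(\cC_e)_{\text{level }e+j}.
\end{equation}
Generators and relations are governed by $H_1$ and $H_2$ for a Lie algebra, and by $H_0$ and $H_1$ for a module. A stratum of codimension $k$ contributes only in levels at least $k$. So only a few strata matter.

\subsection{The generators}

For a root $\beta$ we have $\chi(\cO(\beta))=0$. Hence the inverse determinant of the cohomology of $\cO(\beta)$ defines a class $x_\beta\in H^2(\cN)$. Let $\gamma$ be a $\mathbb C^*$-action on a surface. It gives a map $B\mathbb C^*\to\cN$, and $x_\beta(\gamma)$ is the sum of the weights on $H^1(\cO(\beta))$ minus the sum on $H^0(\cO(\beta))$. It vanishes if $\beta$ is not effective. We record these numbers as the formal sum $\sum_{\beta\in R}x_\beta(\gamma)r_\beta$.

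Let $T$ be a section class with $T^2=-m\le-2$, and let $\alpha$ be a vertical root with $T\cdot\alpha\ge0$. For each horizontal root $\beta$ define:
\begin{itemize}
\item $n_\beta=-1-\beta\cdot T$;
\item $h_\beta$, the number of indices $i$ occurring in $\alpha$ with $\beta\cdot E_i\ne T\cdot E_i$;
\item $\varepsilon_\beta=1$ if $T\cdot\alpha=1$ and $h_\beta=2$, and $\varepsilon_\beta=0$ otherwise.
\end{itemize}
Summing over the four horizontal roots, put
\begin{equation}\label{gam}
\gamma_T=\sum_\beta n_\beta r_\beta,\qquad
\gamma_{T,\alpha}=r_\alpha+\sum_\beta\bigl(n_\beta(n_\beta+h_\beta)+\varepsilon_\beta\bigr)r_\beta .
\end{equation}

\begin{lemma}\label{circles}
Each of the types $\{T\}$ and $\{T,\alpha\}$ is realized by a unique surface. This surface has a $\mathbb C^*$-action whose weights on the normal space to the stratum are nonzero, and whose coordinates are $\gamma_T$ or $\gamma_{T,\alpha}$ respectively. For $\{T\}$, the automorphism group is an extension of this $\mathbb C^*$ by a unipotent group.
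\end{lemma}

\begin{proof}
Contract the fibre components that miss $T$. This gives the Hirzebruch surface $\mathbb F_m$, with three blown-up points off $T$. For $\{T\}$ they lie in distinct fibres. For $\{T,\alpha\}$ two of them lie over the same point $0$ of the base. These two are distinct if $T\cdot\alpha=1$, and infinitely near in a direction transverse to the fibre if $T\cdot\alpha=0$. The third lies over $\infty$. As $m\ge2$, the group $\operatorname{Aut}\mathbb F_m$ is transitive on each kind of configuration, and the stabilizer for $\{T\}$ is as stated.

Write $\beta=T+N$, where $N$ is the sum of $(n_\beta-1)F$ and one of $E_i$, $F-E_i$ for each $i$ with $\beta\cdot E_i\ne T\cdot E_i$. We have $n_\beta\ge0$, and we use the sequence
\[
0\to\cO(N)\to\cO(\beta)\to\cO_T(\beta)\to0 .
\]
The last term has degree $-1-n_\beta$. Unless $\varepsilon_\beta=1$, the exceptional part of $N$ is the relative canonical divisor of a birational morphism. Then $\cO(N)$ has the cohomology of $\cO_{\CP^1}(n_\beta-1)$.

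For $\{T\}$, take the fibrewise action with weight $1$ on the normal bundle of $T$. The weights on $H^0(\cO(N))$ are $0$, and the $n_\beta$ weights on $H^1(\cO_T(\beta))$ are $1$. This gives $\gamma_T$. All normal weights of the stratum are $1$.

For $\{T,\alpha\}$, take the action that has weight $1$ on the base at $0$ and fixes pointwise the component over $0$ that meets $T$. Its weights are $1,\dots,m-1$ on $H^1(N_T)$, and $1$ on $H^1(N_\alpha)$. In particular $x_\alpha=1$. Suppose that $\varepsilon_\beta=0$, and put the full fibres of $N$ over $\infty$. The weights on $H^0(\cO(N))$ are $0,-1,\dots,1-n_\beta$. Those on $H^1(\cO_T(\beta))$ are $h_\beta+1,\dots,h_\beta+n_\beta$. So $x_\beta=n_\beta(n_\beta+h_\beta)$.

If $\varepsilon_\beta=1$, then $\beta\cdot\alpha=-1$, so $\cO(\beta)$ and $\cO(\beta-\alpha)$ have the same cohomology. The previous case, applied to $\beta-\alpha$, gives $x_\beta=(n_\beta+1)^2$, as required.
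\end{proof}

The types of codimension $1$ or $2$ are $\{\alpha\}$, the pairs of roots $\{\alpha,\beta\}$ with $\alpha\cdot\beta\in\{0,1\}$, and $\{C\}$, where $C$ is one of
\begin{equation}\label{three}
E_1-E_2-E_3,\quad F-E_1-E_2-E_3,\quad B-E_1-E_2-E_3,\quad B-F-E_i\ \ (i=1,2,3).
\end{equation}
After a change of marking by the Weyl group $\mathfrak S_5$, Lemma \ref{circles} covers all of them except $C_0=E_1-E_2-E_3$. The resulting actions have coordinates
\begin{equation}\label{low}
r_\alpha,\qquad r_\alpha+r_\beta\ \ (\alpha\cdot\beta=0),\qquad r_\alpha+r_\beta+r_{\alpha+\beta}\ \ (\alpha\cdot\beta=1),\qquad \rho_C=\sum_{\beta\cdot C=-2}r_\beta .
\end{equation}

The surfaces of type $\{C_0\}$ are blow-ups of the plane at four collinear points, with $C_0$ the line. Their stratum has the cohomology of $M_{0,4}\times B\mathbb C^*$. The action fixing the line pointwise has all normal weights $1$. It has coordinates $\rho_{C_0}$, since each of the four effective roots has $H^1(\cO(\beta))=H^1(C_0,N_{C_0}(\mathrm{pt}))$.

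\subsection{Proof of the main theorem}\label{proofmain}

We can now list the relations. Only roots of positive area occur in them. We put $w_S=0$ unless $S$ is critical with $S^2\le-4$.

\begin{itemize}
\item[(R1)] $[r_\alpha,r_\alpha]=0$; \ $[r_\alpha,r_\beta]=0$ if $\alpha\cdot\beta=0$; \ and, if $\alpha\cdot\beta=1$,
\[
[r_\alpha,r_\beta]+[r_\alpha,r_{\alpha+\beta}]+[r_\beta,r_{\alpha+\beta}]=0 .
\]
\item[(R2)] $[\rho_C,\rho_C]=0$ for each class $C$ in \eqref{three} with $u(C)>0$.
\item[(R3)] Only if $\mu=1$ and $c_2=c_3=1-c_1<1/3$. There are then four generators $r_1,\dots,r_4$ of degree $1$, and for $\{i,j,k,l\}=\{1,2,3,4\}$,
\[
[r_i+r_j,[r_k,r_l]]+[r_k+r_l,[r_i,r_j]]=0 .
\]
\item[(R4)] $[\gamma_S,w_S]=0$ for each generator $w_S$.
\item[(R5)] For each generator $w_S$ and each vertical root $\alpha$ of positive area,
\[
[\gamma_{S,\alpha},w_S]=0\ \text{ if }S\cdot\alpha=0,\qquad[\gamma_{S,\alpha},w_S+w_{S+\alpha}]=0\ \text{ if }S\cdot\alpha=1 .
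\]
\item[(R6)] Only if $d\ge3$. For each section class $T$ with $T^2=-d-2$, we have $[\gamma_T,\sum_Sw_S]=0$, the sum being over the successors $S$ of $T$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following observation twice. Take a nonzero cohomology class supported on a union of strata. On the first stratum where it is nonzero, it is the Thom class times a class $a$. Suppose that $a\in H^0$, or that $a\in H^2$ and the stratum has type $\{T\}$ up to a change of marking. Then the class is nonzero on the action attached to that stratum, because the normal weights are nonzero.

\emph{Step 1: the Lie algebra $L(Y)$.} The strata of codimension at most $2$ in $Y$ are those listed above whose classes have positive area. The level $1$ cohomology of $Y$ comes from $H^0$ of the strata $\{\alpha\}$. By \eqref{low} it has basis $x_\alpha$, $u(\alpha)>0$. By \eqref{CE}, the dual basis $r_\alpha$ generates $L(Y)$.

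The level $2$ cohomology comes from $H^2$ of the strata $\{\alpha\}$, from $H^0$ of the strata of codimension $2$, and possibly from $H^1(M_{0,4})$. The first two kinds make up $H^4(Y)$, which is detected by the actions $\gamma$ in \eqref{low}. The quadratic relations form the image of $H_4(Y)\to\operatorname{Sym}^2H_2(Y)$, so they are spanned by the elements $[\gamma,\gamma]$. These are (R1) and (R2).

Now let $u(C_0)>0$. The locus in $Y$ where $C_0$ is a curve is smooth and closed. Its cohomology of level $0$ injects into that of its open stratum. The six roots orthogonal to $C_0$ correspond to collisions of two of the four collinear points. Each one of positive area gives a divisor in this locus that fills in the corresponding puncture of $M_{0,4}$. Unless the four points have equal capacities, at least two punctures are filled. Then $H^1(M_{0,4})$ contributes nothing, and there are no further relations.

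Equal capacities, together with $u(C_0)>0$, is exactly the hypothesis of (R3). In that case $Y=\cM_u$ consists of the open stratum, four strata $\{\alpha\}$, and $\{C_0\}$. So $H^5(Y)\cong H^1(M_{0,4})$, in weight $3$. By \eqref{CE} there is a two-dimensional space of cubic relations. The group $\mathfrak S_4$ acts by permuting the points, and its Klein four-subgroup acts trivially on $M_{0,4}$, hence on these relations. In degree $3$ of the algebra defined by (R1) and (R2), the invariants of the Klein group are spanned by the three elements in (R3). Their sum is zero, by the Jacobi identity. So they span the cubic relations.

\emph{Step 2: the modules $M_e$.} Let $e\ge3$. The strata of codimension $e$ in $W_e$ are the $\{S\}$, with $S$ critical and $S^2=-e-1$. Those of codimension $e+1$ are the $\{S,\alpha\}$ with $u(\alpha)>0$ and, if $e=d$, strata $\{T\}$ with $T^2=-d-2$. By Lemma \ref{circles}, the parts of $H^*(\cC_e)$ of level $e$ and $e+1$ are $H^{2e}$ and $H^{2e+2}$. Both are detected by the actions \eqref{gam}. Strata of higher codimension do not affect these groups, and we discard them.

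A section class of square $-e-1$ is effective on these strata in the following cases only:
\begin{itemize}
\item on $\{S\}$, if it is $S$;
\item on $\{S,\alpha\}$, if it is $S$, or if it is $S+\alpha$ with $S\cdot\alpha=1$;
\item on $\{T\}$, if it is a successor of $T$.
\end{itemize}
To see this, note that an effective representative must contain the negative section, and the remainder is vertical. In each case $h^0=1$.

So for critical $S$, the locus where $S$ is effective is locally the zero set of a section of a bundle of rank $e$, with fibre $\operatorname{Hom}(H^0(\cO(S)),H^1(\cO(S)))$. Let $\epsilon_S\in H^{2e}(\cC_e)$ be its localized Euler class. The value of $\epsilon_S$ on an action is zero if $S$ is not effective, and is otherwise the product of the weights on this fibre. On $\{S\}$ and $\{T\}$ these weights are all $1$. On $\{S,\alpha\}$ they are $1,\dots,e$. They are the same for $S+\alpha$ when $S\cdot\alpha=1$, because $\cO_\alpha(S+\alpha)$ has no cohomology.

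Thus the $\epsilon_S$ form a basis of $H^{2e}(\cC_e)$. By \eqref{CE}, the dual basis gives generators $w_S$ of $M_e$, of degree $2e-2=-2S^2-4$. The defining relations of $M_e$ form the image of the transpose of the product $H^2(Y)\otimes H^{2e}(\cC_e)\to H^{2e+2}(\cC_e)$. This image is spanned by the elements $\gamma\otimes\sum_S\epsilon_S(\gamma)w_S$. Up to nonzero factors, these are (R4), (R5) and (R6).

\emph{Step 3: the extension.} Put $M=M_d\oplus M_{d+1}$. By Steps 1 and 2, the presentation defines the semidirect product $L(Y)\ltimes\LL(M)$. In \eqref{ext} the kernel has positive level, so the level $0$ part of $L(\cM_u)$ maps isomorphically to $L(Y)$. Lift the $w_S$ to homogeneous elements of the kernel. Then the left sides of (R4)--(R6) lie in $[\LL(M),\LL(M)]$.

Now grade by twice the weight minus the degree. In this grading $r_\alpha$ has degree $1$ and $w_S$ has degree $2$. So the left sides have degree $3$, while $[\LL(M),\LL(M)]$ starts in degree $4$. Hence they vanish.

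We obtain a homomorphism $L(Y)\ltimes\LL(M)\to L(\cM_u)$. It is the identity on $L(Y)$ and on the abelianization of the free ideal, so it is an isomorphism.
\end{proof}

\section{Applications}\label{apps}

By the Milnor--Moore theorem, the same generators and relations present the Pontryagin ring $H_*(G_u;\Q)$. Theorem \ref{main} also decides when loops generate.

\begin{corollary}
The Lie algebra $\pi_*(G_u)\otimes\Q$ is generated in degree $1$ if and only if $\mu\le1+c_2$ or $1+c_2+c_3<\mu\le1+c_1$.
\end{corollary}

\begin{proof}
The $w_S$ are indecomposable. By Section \ref{towersec} they are absent exactly when $d=1$, or when $d=2$ and $P_{23}$ is not removed. We have $d\le2$ if and only if $\mu\le1+c_1$, and $\lambda=\mu-1$ when $d=2$.
\end{proof}

\begin{corollary}\label{pi2}
Let $\mu=1>c_1+c_2$ and $c_1>c_2>c_3$, as in \cite{AE}. Then $\dim\pi_2(G_u)\otimes\Q$ is given by
\[
\begin{array}{c|cc}
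 &c_1>c_2+c_3&c_1\le c_2+c_3\\ \hline
c_1+c_2+c_3<1&14&15\\
c_1+c_2+c_3\ge1&16&17
\end{array}
\]
\end{corollary}

\begin{proof}
There are nine generators, so $45$ brackets of degree $2$. The relations (R1) number $9+12+7=28$. The relations (R2) come from those of the first three classes in \eqref{three} that have positive area. All these relations are independent, by inspection of the monomials.
\end{proof}

All four chambers are nonempty. For example, $(c_1,c_2,c_3)=(0.4,0.35,0.3)$ gives $17$. The discrepancy with \cite{AE} comes from the stability theorem used there, which fails across these two walls. A structure with a curve in class $E_1-E_2-E_3$ cannot be tamed once $c_1\le c_2+c_3$, and the other wall behaves in the same way.

\begin{corollary}\label{cubic}
Let $\omega$ be the monotone form on the cubic surface $X_6$. Every component of $\Symp(X_6,\omega)$ is weakly contractible, and $\pi_0\Symp_h(X_6,\omega)$ is the fundamental group of the moduli space of marked smooth cubic surfaces.
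\end{corollary}

\begin{proof}
Here $\cM_{[\omega]}$ is that moduli space. It is aspherical by \cite{ACT}, so the result follows from Theorem \ref{moduli}.
\end{proof}

For the monotone form on $X_7$ our proof stops at one point. The complement of the $27$ lines in $X_6$ does not form a fibre bundle, because three lines can become concurrent. We do not know whether Theorem \ref{moduli} holds in that case.

\end{document}
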